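# A short completeness proof for the intuitionistic temporal logic of dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boudou, Diéguez and Fernández-Duque axiomatized the intuitionistic logic of "next", "eventually" and "everywhere" over dynamical topological systems. Their completeness proof rests on a theory of finite quasimodels, irreducible labelled trees and simulations. We give a short proof that needs none of this theory. We relax the successor function of the canonical model to a relation described by a single implication, and take paths of this relation as the points of a countermodel. The only result assumed is the prime extension lemma of intuitionistic propositional logic. We also give direct proofs of the associated completeness theorems for expanding posets, the Cantor space and $\mathbb Q$.

## 1. Introduction

### The theorem

Formulas are built from countably many variables and $\bot$ using $\wedge,\vee,\to,\circ,\Diamond,\forall$. We write $\neg\varphi$ for $\varphi\to\bot$. The empty conjunction is $\top=\neg\bot$, and the empty disjunction is $\bot$.

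A *dynamical system* is a nonempty topological space $X$ with a continuous map $f\colon X\to X$. A *model* also has a *valuation*, which assigns an open set $[\![\varphi]\!]$ to each formula. It interprets $\bot,\wedge,\vee$ as $\varnothing,\cap,\cup$, and satisfies

$$[\![\varphi\to\psi]\!]=\operatorname{int}\big((X\setminus[\![\varphi]\!])\cup[\![\psi]\!]\big),\qquad
[\![\circ\varphi]\!]=f^{-1}[\![\varphi]\!],\qquad
[\![\Diamond\varphi]\!]=\bigcup_{n\ge0}f^{-n}[\![\varphi]\!].$$

Finally, $[\![\forall\varphi]\!]$ is $X$ if $[\![\varphi]\!]=X$, and is $\varnothing$ otherwise. A formula is *valid* if its value is the whole space in every model.

The calculus $\mathsf{ITL}^0_{\Diamond\forall}$ of [1] extends intuitionistic propositional logic, including modus ponens, as follows.

**Next.** The rule $\varphi\,/\,{\circ}\varphi$ and the axioms

$$\neg{\circ}\bot,\qquad {\circ}\varphi\wedge{\circ}\psi\to{\circ}(\varphi\wedge\psi),\qquad {\circ}(\varphi\vee\psi)\to{\circ}\varphi\vee{\circ}\psi,\qquad {\circ}(\varphi\to\psi)\to({\circ}\varphi\to{\circ}\psi).$$

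**Eventually.** The axiom $\varphi\vee{\circ}\Diamond\varphi\to\Diamond\varphi$ and the rules

$$\frac{\varphi\to\psi}{\Diamond\varphi\to\Diamond\psi},\qquad\frac{{\circ}\varphi\to\varphi}{\Diamond\varphi\to\varphi}.$$

**Everywhere.** The rule $\varphi\,/\,\forall\varphi$ and the axioms

$$\begin{array}{ll}
\text{(U1) }\ \forall\varphi\vee\neg\forall\varphi, & \text{(U4) }\ \forall\varphi\to\varphi,\\
\text{(U2) }\ \forall(\varphi\to\psi)\to(\forall\varphi\to\forall\psi),\quad & \text{(U5) }\ \forall\varphi\to\forall\forall\varphi,\\
\text{(U3) }\ \forall(\varphi\vee\forall\psi)\to\forall\varphi\vee\forall\psi, & \text{(U6) }\ \forall\varphi\leftrightarrow{\circ}\forall\varphi.
\end{array}$$

Omitting $\forall$, $\Diamond$ or both, together with their axioms and rules, gives $\mathsf{ITL}^0_\Diamond$, $\mathsf{ITL}^0_\forall$ and $\mathsf{ITL}^0_\circ$, respectively.

**Theorem A** (Boudou, Diéguez and Fernández-Duque [1]). *In each of these four calculi, a formula is provable if and only if it is valid on all dynamical systems.*

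### Previous proofs

Fernández-Duque [2] proved that validity is decidable by reducing it to finite nondeterministic quasimodels. Diéguez and Fernández-Duque [3] axiomatized the $\forall$-free logic over expanding posets, that is, posets with the up-set topology and a monotone map. The full theorem is in [1].

The proof in [1, §§4–9] imports two substantial results from [2, §§5–10]:

1. There is a finite structure of irreducible labelled trees that has a surjective dynamic simulation onto the canonical model.
2. A formula falsified in a quasimodel is falsified in a dynamical system.

It then defines simulation formulas by recursion on the trees, proves their semantic characterization and five derivability properties, and selects the trees whose formulas are unprovable. The universal modality is handled by transferring information back along the simulation.

Later completeness theorems concern ill-founded sequent calculi [4] or a language with co-implication [5]; see also [6]. They use Kripke semantics, which does not suffice for Theorem A. Indeed, $\forall(\neg p\vee\Diamond p)\to(\neg\Diamond p\vee\Diamond p)$ is valid on expanding posets but not on all dynamical systems [2]. I know of no earlier proof of Theorem A simpler than that of [1].

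### What is new

The contribution is the proof in Section 2. Its new ingredient is the relation $\leadsto$ in (3), defined directly on prime theories. The two properties required of this relation follow in a few lines each from the ordinary canonical-model clause for implication.

As a result, the finite structure of trees, its reduction theory, the simulations and the recursively defined simulation formulas all disappear. No result of [1] or [2] is assumed, and the countermodel is constructed and verified in full.

Three ideas are borrowed, and each is proved here in the form needed.

- Lemma 1 is a case of the known finiteness of the NNIL formulas, those with no nesting of implications to the left [7]. Their connection with monotone maps [8] explains why they can do the work of simulations.
- Lemma 3 applies the induction rule to a formula describing the reachable states. This is a classical argument [9], also used in [1, §8]. Our formulas $\chi_x$ are nonrecursive relatives of the simulation formulas used there.
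- The space of fulfilling paths is Fernández-Duque's limit-model construction [10, 2].

Section 3, which is not needed for Theorem A, treats particular spaces.

## 2. Proof of Theorem A

Fix one of the four calculi and write $\vdash$ for provability in it. Clauses about absent connectives are to be ignored.

Soundness is routine. The open sets form a Heyting algebra, and $f^{-1}$ preserves finite unions and intersections, which gives the axioms and rule for $\circ$. The set $\bigcup_n f^{-n}U$ is the least set $V$ with $U\cup f^{-1}V\subseteq V$, which gives those for $\Diamond$. Those for $\forall$ follow from its definition, since its only values are $\varnothing$ and $X$.

For completeness, fix an unprovable formula $\varphi_0$, and let $\Sigma$ be its finite set of subformulas.

### 2.1 Prime theories

A *prime theory* is a set of formulas that contains all theorems, is closed under modus ponens, omits $\bot$, and contains a disjunct of each disjunction it contains. In this section, $u,w,x,y,z$ denote prime theories. The usual prime extension lemma gives two facts.

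- **(P1)** A formula is provable iff it belongs to every prime theory.
- **(P2)** $(\varphi\to\psi)\notin x$ iff some $y\supseteq x$ contains $\varphi$ and omits $\psi$.

In particular, $\vdash\varphi\to\psi$ iff every prime theory that omits $\psi$ also omits $\varphi$.

By the axioms and rule for $\circ$, the set

$$Sx=\{\varphi:{\circ}\varphi\in x\}$$

is a prime theory. Clearly $x\subseteq y$ implies $Sx\subseteq Sy$.

The two rules for $\Diamond$ combine to give

$$\text{if }\vdash\psi\to\theta\text{ and }\vdash{\circ}\theta\to\theta,\text{ then }\vdash\Diamond\psi\to\theta.\tag{1}$$

Take $\theta=\psi\vee{\circ}\Diamond\psi$. The axiom $\theta\to\Diamond\psi$ yields $\vdash{\circ}\theta\to{\circ}\Diamond\psi$, and hence $\vdash{\circ}\theta\to\theta$. By (1), $\vdash\Diamond\psi\leftrightarrow\theta$. Thus

$$\Diamond\psi\in x\iff\psi\in x\ \text{ or }\ \Diamond\psi\in Sx.\tag{2}$$

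The difficulty is that the orbit $x,Sx,S^2x,\dots$ may postpone $\psi$ forever. We therefore allow a step from $x$ to any theory that approximates $Sx$ on a suitable set of formulas.

### 2.2 Approximate successors

Let $L$ be the least set that contains $\Sigma\cup\{\bot\}$, is closed under $\vee$, and contains $\sigma\to a$ whenever $\sigma\in\Sigma$ and $a\in L$.

**Lemma 1.** *Up to provable equivalence, $L$ is finite.*

*Proof.* For $\Gamma\subseteq\Sigma$, write $a\equiv_\Gamma b$ if $\vdash\bigwedge\Gamma\to(a\leftrightarrow b)$. We show by induction on $|\Sigma\setminus\Gamma|$ that $L$ has finitely many $\equiv_\Gamma$-classes. The lemma is the case $\Gamma=\varnothing$.

If $\sigma\in\Gamma$, then $(\sigma\to a)\equiv_\Gamma a$. So every member of $L$ is $\equiv_\Gamma$-equivalent to a disjunction of members of $\Sigma$ and formulas $\sigma\to a$ with $\sigma\in\Sigma\setminus\Gamma$ and $a\in L$. The $\equiv_\Gamma$-class of such an implication is determined by $\sigma$ and the $\equiv_{\Gamma\cup\{\sigma\}}$-class of $a$. By the induction hypothesis, these implications fall into finitely many classes (none if $\Gamma=\Sigma$). Hence the disjunctions do too. ∎

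Define

$$x\leadsto y\quad\iff\quad Sx\cap\Sigma\subseteq y\ \text{ and }\ y\cap L\subseteq Sx.\tag{3}$$

Always $x\leadsto Sx$. A *path* is a nonempty finite or infinite sequence $x_0\leadsto x_1\leadsto\cdots$.

Since $\Sigma\subseteq L$, a step $x\leadsto y$ forces $y\cap\Sigma=Sx\cap\Sigma$. By (2) and (U6), every such step satisfies

$$\begin{aligned}
{\circ}\psi\in x&\iff\psi\in y&&\text{for }{\circ}\psi\in\Sigma,\\
\Diamond\psi\in x&\iff\psi\in x\text{ or }\Diamond\psi\in y&&\text{for }\Diamond\psi\in\Sigma,\\
\forall\psi\in x&\iff\forall\psi\in y&&\text{for }\forall\psi\in\Sigma.
\end{aligned}\tag{4}$$

Choose a finite set $L_0\subseteq L$ of representatives for provable equivalence, and put

$$\chi_x\ =\ \bigwedge(Sx\cap\Sigma)\to\bigvee(L_0\setminus Sx).$$

There are only finitely many formulas $\chi_x$. Each is equivalent to a member of $L$, because $(\sigma_1\wedge\dots\wedge\sigma_k)\to a$ is equivalent to $\sigma_1\to(\cdots\to(\sigma_k\to a))$.

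A prime theory $y$ contains the antecedent of $\chi_x$ and omits its consequent exactly when $x\leadsto y$. So (P2) says that

$$\chi_x\notin u\quad\iff\quad x\leadsto y\ \text{ for some }y\supseteq u.\tag{5}$$

In particular, $\chi_x\notin Sx$.

**Lemma 2.** *If $x\leadsto y$ and $x\subseteq x'$, then $x'\leadsto y'$ for some $y'\supseteq y$.*

*Proof.* We have $y\cap L\subseteq Sx\subseteq Sx'$ and $\chi_{x'}\notin Sx'$. As $\chi_{x'}$ is equivalent to a member of $L$, it follows that $\chi_{x'}\notin y$. Apply (5). ∎

**Lemma 3.** *If $\Diamond\psi\in x$, then some finite path starting at $x$ ends in a theory containing $\psi$.*

*Proof.* Let $Z$ be the set of theories reachable from $x$ in zero or more steps, and suppose that they all omit $\psi$. Form the finite conjunction

$$\theta=\bigwedge\{\chi_z:z\in Z\}.$$

For every $z\in Z$ we have $\theta\notin Sz$, since $\chi_z\notin Sz$.

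Suppose $\theta\notin u$. Then $\chi_z\notin u$ for some $z\in Z$, so by (5), $u\subseteq y$ for some $y\in Z$. This $y$ omits both $\psi$ and ${\circ}\theta$, and therefore so does $u$. We have shown that $\vdash\psi\to\theta$ and $\vdash{\circ}\theta\to\theta$.

By (1), $\vdash\Diamond\psi\to\theta$. Since $\theta\notin Sx$, we get $\Diamond\psi\notin Sx$. Also $\psi\notin x$, so (2) gives $\Diamond\psi\notin x$, a contradiction. ∎

Call an infinite path $(x_i)$ *fulfilling* if, whenever $\Diamond\psi\in x_i\cap\Sigma$, there is $j\ge i$ with $\psi\in x_j$.

**Lemma 4.** *Every finite path extends to a fulfilling path.*

*Proof.* Repeat the following round forever. For each $\Diamond\psi\in\Sigma$ in turn, if the current last theory contains $\Diamond\psi$, use Lemma 3 to continue the path to a theory containing $\psi$. End the round with one step of the form $x\leadsto Sx$.

The resulting path is infinite. Suppose that $\Diamond\psi\in x_i\cap\Sigma$ but $\psi\notin x_j$ for all $j\ge i$. By (4), $\Diamond\psi\in x_j$ for all $j\ge i$. Then any round that begins after position $i$ reaches $\psi$, a contradiction. ∎

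### 2.3 The universal modality

By (P1), choose $w$ with $\varphi_0\notin w$. Let $\Pi$ be the set of members of $\Sigma$ of the form $\forall\psi$, and put

$$W=\{x:x\cap\Pi=w\cap\Pi\}.$$

In a language without $\forall$, this is the set of all prime theories.

The set $W$ is closed under $\leadsto$ by (4). It is also upward closed: if $x$ omits $\forall\psi$, then $x$ contains $\neg\forall\psi$ by (U1), so every $y\supseteq x$ omits $\forall\psi$.

**Lemma 5.** *For $\forall\psi\in\Sigma$, we have $\forall\psi\in w$ iff every member of $W$ contains $\psi$.*

*Proof.* The forward direction follows from (U4). For the converse, put $\alpha=\bigwedge(\Pi\cap w)$ and $\beta=\bigvee(\Pi\setminus w)$. A prime theory that contains $\alpha$ and omits $\beta$ lies in $W$, so it contains $\psi$. Hence $\vdash\alpha\to\psi\vee\beta$.

By (U2) and the rule for $\forall$, this modality preserves provable implications and finite conjunctions. Therefore the implications

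$$\alpha\to\forall\alpha,\qquad\forall\alpha\to\forall(\psi\vee\beta),\qquad\forall(\psi\vee\beta)\to\forall\psi\vee\beta$$

are provable. The first uses (U5), and the last uses (U3) once for each disjunct of $\beta$. Since $w$ contains $\alpha$ and omits $\beta$, it contains $\forall\psi$. ∎

### 2.4 The countermodel

Let $X$ be the set of fulfilling paths $\mathbf x=(x_0,x_1,\dots)$ in $W$, and let $f\colon X\to X$ delete the first term. By Lemma 4, every finite path starting in $W$ extends to a point of $X$.

Give $W$ the up-set topology of $\subseteq$, and give $X\subseteq W^\omega$ the topology induced by the product. Then the open sets

$$U_n(\mathbf x)=\{\mathbf y\in X:x_i\subseteq y_i\text{ for all }i\le n\}$$

form a neighbourhood base at $\mathbf x$. The map $f$ is continuous, since it sends $U_{n+1}(\mathbf x)$ into $U_n(f\mathbf x)$. Interpret each variable $p$ by the open set $\{\mathbf x:p\in x_0\}$.

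**Lemma 6.** *For all $\varphi\in\Sigma$ and $\mathbf x\in X$, we have $\mathbf x\in[\![\varphi]\!]$ iff $\varphi\in x_0$.*

*Proof.* We use induction on $\varphi$. The cases of variables, $\bot$, $\wedge$ and $\vee$ are immediate, and the case of $\circ$ follows from (4).

*Case $\Diamond\psi$.* We must show that $\Diamond\psi\in x_0$ iff $\psi\in x_n$ for some $n$. The forward direction holds because $\mathbf x$ is fulfilling. For the converse, apply (4) at positions $n,n-1,\dots,0$.

*Case $\forall\psi$.* The first terms of the points of $X$ are exactly the members of $W$. So $[\![\psi]\!]=X$ iff every member of $W$ contains $\psi$. By Lemma 5 this holds iff $\forall\psi\in w$, that is, iff $\forall\psi\in x_0$.

*Case $\psi\to\gamma$.* If $(\psi\to\gamma)\in x_0$, then $U_0(\mathbf x)\cap[\![\psi]\!]\subseteq[\![\gamma]\!]$ by modus ponens and the induction hypothesis. Thus $\mathbf x\in[\![\psi\to\gamma]\!]$.

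Otherwise, (P2) gives $y_0\supseteq x_0$ containing $\psi$ and omitting $\gamma$. Note that $y_0\in W$. Given $n$, repeated use of Lemma 2 gives a path $y_0\leadsto\cdots\leadsto y_n$ with $y_i\supseteq x_i$ for all $i\le n$. Extend it to a point $\mathbf y\in X$. Then $\mathbf y\in U_n(\mathbf x)$, and $\mathbf y\in[\![\psi]\!]\setminus[\![\gamma]\!]$ by the induction hypothesis. As $n$ was arbitrary, $\mathbf x\notin[\![\psi\to\gamma]\!]$. ∎

Some point of $X$ starts at $w$. By Lemma 6, it does not satisfy $\varphi_0$. **This proves Theorem A.** ∎

## 3. Particular spaces

The following refinements are also due to [1, 3]. In [1], the poset case uses an unwinding of quasimodels, and the other two use transfer theorems for classical dynamic topological logic.

**Theorem B.** *The calculi $\mathsf{ITL}^0_\circ$ and $\mathsf{ITL}^0_\Diamond$ are complete for expanding posets and for dynamical systems on the Cantor space. All four calculi are complete for dynamical systems on $\mathbb Q$.*

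By Theorem A, it suffices to take an arbitrary model $(X,f,[\![\cdot]\!])$ falsifying $\varphi_0$ and produce a countermodel of the required kind. From now on, $x,y$ denote points of $X$, and $x\models\varphi$ means $x\in[\![\varphi]\!]$.

We will use the following observation twice. A countermodel on $(Y,g)$ gives one on $(Y\times T,\,g\times\mathrm{id})$ for any nonempty space $T$. Simply replace each truth set $V$ by $V\times T$, an operation that commutes with taking interiors.

### 3.1 Expanding posets

In this subsection and the next, all formulas are $\forall$-free. A *certificate at $x$* is a finite set $A$ of formulas true at $x$ that satisfies the following Hintikka-style conditions for all $k\ge0$.

- If ${\circ}^k(\psi*\gamma)\in A$ with $*\in\{\wedge,\vee,\to\}$, then $A$ contains each of ${\circ}^k\psi$ and ${\circ}^k\gamma$ that is true at $x$.
- If ${\circ}^k\Diamond\psi\in A$, then ${\circ}^{k+n}\psi\in A$ for some $n\ge0$.

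Finite unions of certificates at $x$ are certificates at $x$. Moreover, every formula ${\circ}^k\varphi$ true at $x$ belongs to one. This follows by induction on $\varphi$, for all $k$ at once. For a variable take a singleton, and for $\varphi={\circ}\psi$ use the hypothesis with $k+1$. In the remaining cases, add ${\circ}^k\varphi$ to a union of certificates containing the true formulas that its condition requires.

Let $K$ be the set of all certificates at all points, ordered by inclusion. Put

$$sA=\{\varphi:{\circ}\varphi\in A\}.$$

If $A$ is a certificate at $x$, then $sA$ is a certificate at $fx$. Since $s$ is monotone, $(K,s)$ is an expanding poset. Let $p$ hold at $A$ iff $p\in A$, and write $\Vdash$ for truth in this model.

**Claim.** *If $A$ is a certificate at $x$, then*

$$\varphi\in A\ \Longrightarrow\ A\Vdash\varphi\ \Longrightarrow\ x\models\varphi.$$

*Proof.* Use induction on $\varphi$. The cases of variables, $\bot$, $\wedge$ and $\vee$ follow directly from the definition. So do those of $\circ$ and $\Diamond$, because $s^nA$ is a certificate at $f^nx$. Let $\varphi=\psi\to\gamma$.

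Suppose that $\varphi\in A\subseteq B$ and $B\Vdash\psi$, where $B$ is a certificate at $y$. Then $y\models\psi$ by induction, and $y\models\varphi$, so $y\models\gamma$. Hence $\gamma\in B$, and $B\Vdash\gamma$ by induction. This proves $A\Vdash\varphi$.

Suppose that $x\not\models\varphi$. The open neighbourhood $[\![\bigwedge A]\!]$ of $x$ then contains a point $y$ that satisfies $\psi$ but not $\gamma$. Take a certificate $B\supseteq A\cup\{\psi\}$ at $y$. By induction, $B\Vdash\psi$ and $B\nVdash\gamma$. Thus $A\nVdash\varphi$. ∎

The empty set is a certificate at every point, so $\varnothing\nVdash\varphi_0$. This proves the poset case.

### 3.2 The Cantor space

The set $K$ is countable, and each $s$-orbit reaches the fixed point $\varnothing$. So $K$ is the union of finite sets $\{\varnothing\}=K_0\subseteq K_1\subseteq\cdots$, each closed under $s$. Let

$$C=\{(A_0\subseteq A_1\subseteq\cdots):A_n\in K_n\text{ for all }n\}.$$

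This is a closed subspace of a product of finite discrete spaces, and $s$ acts on it continuously, term by term. Define open sets

$$\|\varphi\|=\{(A_n)\in C:A_n\Vdash\varphi\text{ for some }n\}.$$

We check that they form a valuation. Since truth in $K$ is upward persistent, all clauses except that for implication are immediate, and $\|\psi\to\gamma\|\cap\|\psi\|\subseteq\|\gamma\|$.

Now suppose $(A_n)\notin\|\psi\to\gamma\|$. For each $n$, there is $B\supseteq A_n$ with $B\Vdash\psi$ and $B\nVdash\gamma$. With enough repetitions of $A_n$, the sequence

$$(A_0,\dots,A_n,A_n,\dots,A_n,B,B,\dots)$$

belongs to $C$ and lies in $\|\psi\|\setminus\|\gamma\|$. These sequences converge to the original one, which verifies the clause for implication.

The constant sequence $\varnothing$ falsifies $\varphi_0$. Finally, $C\times2^\omega$ is nonempty, compact, metrizable, zero-dimensional and without isolated points. By Brouwer's theorem, every such space is homeomorphic to the Cantor space.

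### 3.3 The rationals

We allow $\forall$ again. Choose a countable set $D\subseteq X$ that is closed under $f$ and meets every nonempty set of the form $[\![\psi]\!]\setminus[\![\gamma]\!]$. Enumerate the formulas as $\delta_0,\delta_1,\dots$, and put

$$F_n=\{{\circ}^k\delta_i:k,i\le n\}.$$

Let $Y$ consist of the eventually constant sequences $\mathbf y\in D^\omega$ such that, for each $n$, every member of $F_n$ true at $y_n$ is true at $y_{n+1}$. Write $y_\infty$ for the eventual value of $\mathbf y$. Give $D$ the *discrete* topology and $Y$ the topology induced by the product. Then $Y$ is countable and metrizable. Put

$$g(\mathbf y)=(fy_1,fy_2,\dots),\qquad\|\varphi\|=\{\mathbf y\in Y:y_\infty\models\varphi\}.$$

The map $g$ takes $Y$ into $Y$, because $\varphi\in F_n$ implies ${\circ}\varphi\in F_{n+1}$. It is continuous, and $(g\mathbf y)_\infty=f(y_\infty)$.

Each $\|\varphi\|$ is open. Indeed, given $\mathbf y\in\|\varphi\|$, choose $n$ with $\varphi\in F_n$ and $y_n=y_\infty$. In any member of $Y$ that agrees with $\mathbf y$ through position $n$, all terms from position $n$ onward satisfy $\varphi$.

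The valuation clauses for $\bot,\wedge,\vee,\circ,\Diamond$ are immediate. The clause for $\forall$ holds because $Y$ contains all constant sequences from $D$, and $D\subseteq[\![\psi]\!]$ implies $[\![\psi]\!]=X$.

For implication, clearly $\|\psi\to\gamma\|\cap\|\psi\|\subseteq\|\gamma\|$. Suppose $y_\infty\not\models\psi\to\gamma$, and take any $n$ with $y_n=y_\infty$. Let $\alpha$ be the conjunction of the members of $F_n$ true at $y_n$. Since $[\![\alpha]\!]$ is a neighbourhood of $y_\infty$ in $X$, the set $[\![\alpha\wedge\psi]\!]\setminus[\![\gamma]\!]$ is nonempty. It therefore contains some $d\in D$, and

$$(y_0,\dots,y_n,d,d,\dots)\in\|\psi\|\setminus\|\gamma\|.$$

These sequences converge to $\mathbf y$ as $n$ grows, which verifies the clause.

Thus $\|\cdot\|$ is a valuation, and some constant sequence falsifies $\varphi_0$. The space $Y\times\mathbb Q$ is nonempty, countable, metrizable and without isolated points. By Sierpiński's theorem, every such space is homeomorphic to $\mathbb Q$. **This proves Theorem B.** ∎

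### The remaining results of [1]

Completeness of the $\forall$-free calculi for $\mathbb R^n$, $n\ge2$, follows from the poset case by a geometric transfer theorem, as in [1]. We do not reprove that step. Specifically, a $\forall$-free formula that fails on an expanding poset fails on a finite one [11]. A formula of classical dynamic topological logic that is satisfiable on a finite dynamic Kripke frame is satisfiable on $\mathbb R^2$ [12]. Apply the latter result to the negation of the Gödel–Tarski translation, and take the product with $\mathbb R^{n-2}$.

The results of [1] on $\Diamond$-free logics with the Fischer Servi axiom are ordinary canonical-model arguments. They are independent of Theorem A and are not revisited here.
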